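# Biduals of characterized subgroups: a James–Lindenstrauss theorem for Pontryagin duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriyelyan asked whether a characterized subgroup $G$ of a compact metrizable abelian group, with its Polish topology, can fail to be Pontryagin reflexive. We show that it can, already in the circle, and we determine all possible quotients $G^{\wedge\wedge}/G$. They are exactly the countable intersections of characterized subgroups, a class that we also describe intrinsically. Some characterized subgroup of the circle has index two in its bidual, and none of its iterated duals is reflexive. No Borel condition on the characterizing sequence decides reflexivity. We also prove that every Polish dual group has the form $G^{\wedge\wedge}/G$ for a Polish dual group $G$.

## 1. Introduction

All groups are abelian and Hausdorff, and $\cong$ denotes topological isomorphism. We write $\mathbb T=\mathbb R/\mathbb Z$, and $\|t\|$ for the distance from $t$ to $0$. The character group $G^\wedge$ carries the compact-open topology. A group $G$ is *reflexive* if the evaluation map $\alpha_G:G\to G^{\wedge\wedge}$ is a topological isomorphism.

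### Previous results

Let $X$ be a compact metrizable group and $\mathbf u=(u_n)$ a sequence in $X^\wedge$. The subgroup *characterized* by $\mathbf u$ is
$$s_{\mathbf u}(X)=\{x\in X:u_n(x)\to0\}.$$
Every countable subgroup is characterized [BDS, DK]. Adding the seminorm $\sup_n\|u_n(x)\|$ to the topology of $X$ makes $s_{\mathbf u}(X)$ a Polish group $G_{\mathbf u}$ [Bi, G1]. A countable intersection of characterized subgroups likewise becomes Polish when all the corresponding seminorms are added; see [G4, Le]. We always use these topologies.

Gabriyelyan [G1] proved that $G_{\mathbf u}$ is the dual of a $k_\omega$-group, that is, of a group which is a hemicompact $k$-space. He asked when $G_{\mathbf u}$ is reflexive (Question 3), and whether it can fail to be (Question 5). If it were always reflexive, these groups would form a natural class extending Pontryagin's theorem. He noted that a counterexample would satisfy $G^{\wedge\wedge}=G\times Y$ with $Y\ne0$, and that he knew no group with such properties.

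On the positive side, every second countable locally compact group is some $G_{\mathbf u}$ [G3], and there are reflexive groups $G_{\mathbf u}$ that are not locally compact [G2]. The standard non-reflexive Polish groups include groups without characters [Ba], the group $\ell^2/\mathbb Z^{(\mathbb N)}$ [G2], and Außenhofer's group of integer-valued functions in $L^2[0,1]$ [Au]. In each of these examples the first dual is already reflexive. To my knowledge, Question 5 has remained open, and no Polish group with a non-reflexive dual was known. See [CDM] for a survey of Kaplan's general problem of describing the reflexive groups.

### New results

By a *dual group* we mean a Polish group isomorphic to the dual of a $k_\omega$-group. All reflexive Polish groups and all groups $G_{\mathbf u}$ are dual groups. The *defect* of a dual group is
$$\operatorname{Def}(G)=G^{\wedge\wedge}/\alpha_G(G).$$
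By Lemma 1 below, $G^{\wedge\wedge}\cong G\times\operatorname{Def}(G)$, with $\alpha_G$ the inclusion of the first factor. Thus $G$ is reflexive exactly when its defect is zero.

**Theorem A.** *A Polish group is isomorphic to the defect of a dual group if and only if it is itself a dual group.*

This is the analogue of the theorem of James and Lindenstrauss [Ja, Li] that every separable Banach space has the form $E^{**}/E$. Their spaces give no examples here, since every Banach space is Pontryagin reflexive [Sm].

The *weak topology* of a group is the topology induced by its continuous characters. Call a group *flat* if every neighbourhood of $0$ contains symmetric neighbourhoods $U,V$ of $0$ such that
$$\text{for each }x\in U\text{ there is a weak neighbourhood }O\text{ of }0\text{ with }x+(V\cap O)\subseteq U. \tag{1}$$
This condition is modelled on the description of the subspaces of $c_0$ by Godefroy, Kalton and Lancien [GKL].

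**Theorem B.** *For a Polish group $Y$ the following are equivalent.*

1. *$Y\cong\operatorname{Def}(G)$ for a characterized subgroup $G$ of the circle.*
2. *$Y\cong\operatorname{Def}(G)$ for a characterized subgroup $G$ of some compact metrizable group.*
3. *$Y$ is a flat dual group.*
4. *$Y$ is isomorphic to a countable intersection of characterized subgroups of a compact metrizable group.*

In particular, every second countable locally compact group is the defect of a characterized subgroup of $\mathbb T$. The equivalence of 3 and 4 is an intrinsic criterion for countable intersections, up to isomorphism. We do not claim such a criterion for a single sequence in a prescribed compact group.

**Corollary C.**

1. *Some characterized subgroup of $\mathbb T$ has index two in its bidual. Neither it nor any of its iterated duals is reflexive.*
2. *Some group $G_{\mathbf u}$ is isomorphic to its bidual but is not reflexive.*
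3. *Some topological group is isomorphic to its dual but is not reflexive.*

**Corollary D.** *The set of $\mathbf u\in\mathbb Z^{\mathbb N}$ for which $G_{\mathbf u}$ is reflexive is not analytic. In particular, it is not Borel.*

Corollary C answers Question 5. Corollary D shows that no Borel condition on $\mathbf u$ can answer Question 3.

### The idea

Draw on a half-infinite cylinder a grid whose mesh tends to zero at infinity. The circle-valued Lipschitz functions on the grid form the dual of an integer version $G$ of the Lipschitz-free space. Each such function has a winding number around the cylinder, which is well defined far enough out.

For functions with a given Lipschitz bound, the winding number can be read off from a fixed finite set of vertices. It is therefore continuous on $G^\wedge$. But it vanishes on the finitely supported functions, and these separate the points of $G$. So it produces elements of $G^{\wedge\wedge}$ outside $G$.

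Section 4 replaces the cylinder by a chain of linked tori, in order to impose arbitrary relations on the winding numbers. Section 3 provides the tool that places the resulting group in the circle.

## 2. Preliminaries

A *seminorm* on a group is a symmetric, subadditive, nonnegative function vanishing at $0$. It is a *norm* if it vanishes only there. We use the following elementary fact: for $t_1,\dots,t_k\in\mathbb T$ and $\varepsilon\le1/4$,
$$\Big\|\sum_i\sigma_it_i\Big\|\le\varepsilon\ \text{ for all }\sigma_i\in\{0,\pm1\}\quad\Longrightarrow\quad\sum_i\|t_i\|\le\varepsilon. \tag{2}$$
Indeed, change signs so that each $t_i\in[0,\varepsilon]$, and use induction on the partial sums.

We also use three standard facts. See [Au, Ch] for the first two and [Ke] for the third.

**(F1)** Let $G$ be Polish. Then $G^\wedge$ is a $k_\omega$-group, and its compact subsets are its closed equicontinuous subsets. If $U$ is a neighbourhood of $0$ and $0<\varepsilon\le1/4$, then $\{\chi:\sup_U\|\chi\|\le\varepsilon\}$ is compact.

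If $(g_i)$ is dense in $G$, the continuous norm
$$\rho(\chi)=\sum_i2^{-i}\|\chi(g_i)\| \tag{3}$$
induces the topology of each compact subset of $G^\wedge$. Hence, for a closed subgroup $\Gamma\le G^\wedge$, sequentially continuous homomorphisms $\Gamma\to\mathbb T$ are continuous, and $\Gamma^\wedge$ is Polish.

**(F2)** The map $\alpha_H$ is continuous whenever $H$ is a $k$-space.

**(F3)** A continuous bijective homomorphism of Polish groups is a topological isomorphism.

For $G$ Polish, call a closed subgroup $\Gamma\le G^\wedge$ a *predual* if evaluation $G\to\Gamma^\wedge$ is bijective. It is then a topological isomorphism.

**Lemma 1.** *A Polish group $G$ is a dual group if and only if it has a predual. For any predual $\Gamma$, we have $G^{\wedge\wedge}=\alpha_G(G)\times\Gamma^\perp$ topologically, and $\operatorname{Def}(G)\cong\Gamma^\perp$ is a dual group.*

*Proof.* A predual is a $k_\omega$-group. Conversely, let $G=\Lambda^\wedge$ with $\Lambda$ a $k_\omega$-group, and let $\Gamma$ be the closure of $\alpha_\Lambda(\Lambda)$. It separates the points of $G$. If $y\in\Gamma^\wedge$, then $x=y\circ\alpha_\Lambda$ belongs to $G$ by (F2), and $y$ is evaluation at $x$ by density. So $\Gamma$ is a predual.

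For any predual, restriction $G^{\wedge\wedge}\to\Gamma^\wedge\cong G$ is a continuous left inverse of $\alpha_G$ with kernel $\Gamma^\perp$. This gives the splitting. Finally, $G^\wedge/\Gamma$ is a $k_\omega$-group, and each of its compact subsets lies in the image of a compact set. Hence $\Gamma^\perp\cong(G^\wedge/\Gamma)^\wedge$. ∎

## 3. Testing continuity with one sequence

**Lemma 2.** *Let $A$ be a group with a norm $\rho$ and a seminorm $q$. Let $K\ni0$ be a $\rho$-compact set on which $q\le1$. Suppose that $p:K\to[0,1]$ has the following property: for all $f\in K$ and $\eta>0$,*
$$q(g-f)\le p(g)-p(f)+\eta\quad\text{for all }g\in K\text{ sufficiently }\rho\text{-close to }f. \tag{4}$$

*Then $K$ has a countable $\rho$-dense subset $D$ with the following property. Every countable subgroup $A_0\le A$ whose $(q+\rho)$-closure contains $D$ contains a sequence $(u_n)$ such that:*

- *$q(u_n)\le4$ and $\rho(u_n)\to0$;*
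- *every homomorphism $x:A_0\to\mathbb T$ with $x(u_n)\to0$ is $\rho$-continuous at $0$ on $K\cap A_0$.*

*Proof.* For $k\ge1$ choose $0<\delta_k\le4^{-k}$, with $\delta_{k+1}\le\delta_k/4$, such that (4) holds for $f=0$ and $\eta=2^{-k}$ whenever $\rho(g)<\delta_k$. By compactness there are maps $\pi_k:K\to K$ with finite ranges $D_k$ such that
$$\rho(g-\pi_kg)<\delta_k,\qquad q(g-\pi_kg)\le p(g)-p(\pi_kg)+2^{-k},$$
and $\pi_kg=0$ whenever $\rho(g)<\delta_k$. Put $D=\bigcup_kD_k$, and let $A_0$ be as in the statement.

*Step 1.* We construct finite sets $\Xi_k\subseteq A_0$ with two properties.

**(a)** On $\Xi_k$ we have $q\le3$ and $\rho\le3\cdot4^{-k}$.

**(b)** For each $k$, every nonzero $\gamma\in K\cap A_0$ sufficiently $\rho$-close to $0$ is a finite sum $\sum_{l=k}^Nd_l$ with $d_l\in\Xi_l$ and $\sum_l q(d_l)\le6$.

For $f\in D_k$ choose $a_k(f)\in A_0$ with $(q+\rho)(f-a_k(f))<\delta_k$, taking $a_k(0)=0$. List the nonzero elements of $K\cap A_0$ as $\gamma_1,\gamma_2,\dots$. Let $\Xi_k$ consist of the elements
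$$a_{k+1}(f)-a_k(\pi_kf)\qquad(f\in D_{k+1}),$$
together with $\gamma_k-a_k(\pi_k\gamma_k)$ if $\gamma_k$ exists. Then (a) holds.

If $\gamma_N$ is close enough to $0$, then $N>k$ and $\rho(\gamma_N)<\delta_k/2$. Put $g_N=\pi_N\gamma_N$, and $g_l=\pi_lg_{l+1}$ for $l<N$. Then
$$\rho(g_{k+1})<\delta_k/2+\sum_{l>k}\delta_l<\delta_k,$$
so $g_k=0$. Consequently $\gamma_N=\sum_{l=k}^Nd_l$, where
$$d_N=\gamma_N-a_N(g_N),\qquad d_l=a_{l+1}(g_{l+1})-a_l(g_l)\quad(l<N).$$
For $l<N$ we have $q(d_l)\le p(g_{l+1})-p(g_l)+2\cdot2^{-l}$. These bounds telescope to at most $3$, and $q(d_N)\le3$. This proves (b).

*Step 2.* We now use only (a) and (b). Let $(u_n)$ list, level by level, the elements
$$jd,\qquad d\in\Xi_k,\quad1\le j\le\Big\lceil\frac1{q(d)+2^{-k}}\Big\rceil.$$
They satisfy $q(jd)\le1+q(d)\le4$ and $\rho(jd)\le3\cdot2^{-k}$.

Suppose $x(u_n)\to0$, and let $0<\varepsilon\le1/4$. By (2), there is $k$ such that
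$$\|x(d)\|\le\varepsilon\,(q(d)+2^{-l})\qquad(l\ge k,\ d\in\Xi_l).$$
By (b), $\|x(\gamma)\|\le7\varepsilon$ for all $\gamma\in K\cap A_0$ close enough to $0$. ∎

**Proposition 3.**

(i) *Subgroups of flat groups are flat. Countable intersections of characterized subgroups are flat.*

(ii) *If $G$ is a flat Polish group and $\Gamma\le G^\wedge$ is closed, then $\Gamma^\wedge$ is isomorphic to a countable intersection of characterized subgroups.*

*Proof.* (i) For subgroups, intersect the sets in (1) with the subgroup.

A countable intersection has a base of neighbourhoods $U=\{x:\|x\|_{\mathbf v}<\varepsilon\}$, where $\|x\|_{\mathbf v}=\sup_n\|v_n(x)\|$ and the characters $v_n$ tend to $0$ pointwise on the group. Take $V=\{y:\|y\|_{\mathbf v}<\varepsilon/2\}$. Given $x\in U$, choose $N$ with $\|v_n(x)\|\le\varepsilon/4$ for $n>N$. Then (1) holds with
$$O=\{y:\|v_n(y)\|<\varepsilon-\|x\|_{\mathbf v}\text{ for }n\le N\}.$$

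(ii) Let $U,V$ satisfy (1), and choose a symmetric neighbourhood $V'\subseteq U$ of $0$ with $V'-V'\subseteq V$. Write $|\chi|_S=\sup_S\|\chi\|$. On $\Gamma$ take $\rho$ from (3), and put
$$p=16|\cdot|_U,\qquad q=16|\cdot|_{V'},\qquad K=\{\chi\in\Gamma:p(\chi)\le1\}.$$

We verify (4). Fix $f\in K$ and $\eta>0$, and identify small elements of $\mathbb T$ with real numbers. Choose $x\in U$ with $f(x)\ge|f|_U-\eta$. Choose $O$ as in (1), so small that $|f|_O\le\eta$. The weak topology is totally bounded, so $V'\subseteq Q+O$ for some finite $Q\subseteq V'$.

Suppose that $g\in K$ differs from $f$ by at most $\eta$ on $Q\cup\{x\}$. Choose $y\in V'$ with $(g-f)(y)\ge|g-f|_{V'}-\eta$, and then $z\in Q$ with $y-z\in O$. Then $x+y-z\in U$, and
$$g(x+y-z)=f(x)+(g-f)(y)+\big[(g-f)(x)-(g-f)(z)+f(y-z)\big].$$
The sum of the first two terms lies in $[-3/16,3/16]$, and the bracket has norm at most $3\eta$. Thus $|g|_U\ge|f|_U+|g-f|_{V'}-5\eta$, which gives (4).

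Do this for a countable base of neighbourhoods $U$. We obtain compact sets $K^j$ such that every compact subset of $\Gamma$ lies in one of them. Let $\Gamma_0$ be the countable group generated by the sets $D^j\subseteq K^j$ of Lemma 2. The lemma gives sequences $\mathbf v^j$ in $\Gamma_0$. Each is $\rho$-null and lies in a compact set $\{|\chi|_{V'}\le1/4\}$, so it tends to $0$ in $\Gamma$.

Put $X=\operatorname{Hom}(\Gamma_0,\mathbb T)$. Restriction is a continuous injection
$$\Gamma^\wedge\longrightarrow\bigcap_js_{\mathbf v^j}(X).$$
By (F3) it suffices to prove that it is surjective.

Let $x$ lie in the intersection. Every null sequence of $\Gamma_0$ lies in some $K^j$, so $x$ maps it to a null sequence. Every $g\in\Gamma$ is the limit of a sequence $\gamma_i\in\Gamma_0$. Hence $\bar x(g)=\lim x(\gamma_i)$ exists, is independent of the sequence, and defines a homomorphism.

If $g_i\to0$ in $\Gamma$, then all $g_i$ lie in one $K^j$. Choose $\gamma_i\in D^j$ with $\rho(g_i-\gamma_i)<1/i$ and $\|\bar x(g_i)-x(\gamma_i)\|<1/i$. Then $\gamma_i\to0$, so $\bar x(g_i)\to0$. By (F1), $\bar x$ is continuous. ∎

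## 4. The construction

A *system* $\mathcal S$ consists of:

- an exponent $s\in\{1,\infty\}$;
- free abelian groups $L_n$ of finite rank ($n\ge1$), with a vector space norm on each $L_n\otimes\mathbb R$;
- subgroups $R_n\le L_n\times L_{n+1}$.

Let $W_N$ be the group of sequences $w=(w_n)_{n\ge N}$ such that $(w_n,w_{n+1})\in R_n$ for all $n\ge N$ and
$$|w|:=\big\|(|w_n|)_{n\ge N}\big\|_{\ell^s}<\infty.$$
The ball $W_{N,r}=\{w\in W_N:|w|\le r\}$ is compact for coordinatewise convergence. Let $W=\varinjlim W_N$ be the group of *germs*, in which sequences that eventually agree are identified.

Let $Y(\mathcal S)$ be the group of homomorphisms $W\to\mathbb T$ that induce a continuous function on every $W_{N,r}$. Give it the topology of uniform convergence on these balls.

**Theorem 4.** *For every system $\mathcal S$ there is a dual group $G$ with $\operatorname{Def}(G)\cong Y(\mathcal S)$. If $s=1$, then $G$ can be taken to be a characterized subgroup of $\mathbb T$.*

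The proof occupies the rest of this section.

### 4.1. Coordinates

We may assume that
$$L_n=\mathbb Z^{d_n},\qquad|w_n|=\max_i\kappa_{n,i}|w_n(i)|,$$
$$R_n=\{(w,w'):\langle a,w\rangle=\langle b,w'\rangle\text{ for all }(a,b)\in C_n\},$$
where $d_n\ge1$, $\kappa_{n,i}>0$, and $C_n\subseteq\mathbb Z^{d_n}\times\mathbb Z^{d_{n+1}}$ is finite and nonempty.

To see this, first replace $L_n$ by $R_n$, with the sum norm. The new relation says that the second component of one term equals the first component of the next. It is given by finitely many integer linear equations.

Next choose a finite nonempty list of homomorphisms $\psi_i:L_n\to\mathbb Z$, containing a basis of $\operatorname{Hom}(L_n,\mathbb Z)$, and weights $\kappa_{n,i}>0$ such that
$$|w|/2\le\max_i\kappa_{n,i}|\psi_i(w)|\le|w|.$$
This is possible because rational directions are dense in the dual space. The $\psi_i$ embed $L_n$ as a direct summand of some $\mathbb Z^{d_n}$. Include equations defining this summand in $C_n$, with $b=0$.

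These changes preserve the groups $W_N$, their germs and coordinatewise convergence. They change the norms by bounded factors, so they preserve $Y(\mathcal S)$.

### 4.2. The graph

For integers $m_n\ge3$ and $h_n\ge1$, with $m_n\mid m_{n+1}$, put
$$V_n=(m_n^{-1}\mathbb Z/\mathbb Z)^{d_n}\times\{0,\dots,h_n\}.$$
The vertex set $V$ is the disjoint union of these grids. Its root is $o=(0,0)\in V_1$. The set $E$ of oriented edges is the disjoint union of finite sets $E_n$, which consist of the following edges, with lengths $\ell(e)$. Multiple edges are allowed.

- *Horizontal edges* in $V_n$ run from $(t,j)$ to $(t+e_i/m_n,j)$ and have length $1/(m_n\kappa_{n,i})$.
- *Vertical edges* in $V_n$ run from $(t,j)$ to $(t,j+1)$ and have length $1/n$.
- *Links* run from $(\tau a,h_n)\in V_n$ to $(\tau b,0)\in V_{n+1}$ and have length $1/n$. There is one for each $(a,b)\in C_n$ and $\tau\in m_n^{-1}\mathbb Z/\mathbb Z$.

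Choose $m_n$ so large that all edges in $E_n$ have length at most $1/n$ and that, for all $(a,b)\in C_n$,
$$\sum_i\frac{|a(i)|}{m_n\kappa_{n,i}}\le\frac1n,\qquad\sum_i\frac{|b(i)|}{m_n\kappa_{n+1,i}}\le\frac1n.$$
The links at $\tau$ and $\tau+1/m_n$, joined by monotone horizontal paths of displacements $a/m_n$ and $b/m_n$, then form a closed path of length at most $4/n$. Call it a *link quadrilateral*.

Next choose the heights inductively. Let $\Delta_n\ge1$ bound the distance from $o$ to every vertex of the bottom level of $V_n$, using only that level and the earlier grids. Take $h_n\ge n^2\Delta_n$.

A *layer* of $V_n$ is the set of vertical edges between two consecutive levels. Removing a layer separates the graph into a finite part and an infinite part. For $c\in\mathbb Z^E$ put $\|c\|_n=\sum_{e\in E_n}\ell(e)|c(e)|$. Since there are $h_n\ge n$ layers,
$$\|c\|_n<1\quad\Longrightarrow\quad c\text{ vanishes on some layer of }V_n. \tag{5}$$

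### 4.3. The group and its dual

Let $F$ be the group of all $c\in\mathbb Z^E$ such that $(\|c\|_n)_n$ belongs to $c_0$ if $s=1$, and to $\ell^1$ if $s=\infty$. With the corresponding norm, $F$ is Polish and the finitely supported chains are dense.

For $v\ne o$, let $\partial c(v)$ be the inflow of $c$ at $v$ minus the outflow. Define
$$G=F/\ker\partial.$$
This is a Polish group. We identify it algebraically with $\partial F\subseteq\mathbb Z^{V\setminus\{o\}}$.

For $\xi\in\mathbb T^E$ put
$$|\xi|_n=\max_{e\in E_n}\frac{\|\xi(e)\|}{\ell(e)},\qquad|\xi|=\big\|(|\xi|_n)_n\big\|_{\ell^s}.$$
For $\varphi:V\to\mathbb T$, let $d\varphi(e)$ be its increment along $e$, and write $|\varphi|_n=|d\varphi|_n$ and $|\varphi|=|d\varphi|$. Set
$$\Phi=\{\varphi:V\to\mathbb T:\ \varphi(o)=0,\ |\varphi|<\infty\}.$$

**Lemma 5.** *The pairing $\varphi(\partial c)=\sum_ec(e)\,d\varphi(e)$ identifies $G^\wedge$ with $\Phi$. The balls $\{|\varphi|\le r\}$ are compact and carry the topology of pointwise convergence. Every compact set lies in a ball.*

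*Proof.* If $|\xi|<\infty$, then $c\mapsto\sum_e c(e)\xi(e)$ is a character of $F$, whose value at $c$ has norm at most $|\xi|\,\|c\|$.

Conversely, a character of $F$ is determined by its values $\xi(e)$ on edges. Suppose that its norm is at most $1/4$ on the closed ball of radius $\delta$. For each $n\ge1/\delta$, choose an edge $e\in E_n$ attaining $|\xi|_n$, and take $\lfloor\delta/\ell(e)\rfloor\ge\delta/(2\ell(e))$ copies of it. Apply (2) to these copies, for finitely many $n$ together if $s=1$, and for each $n$ separately if $s=\infty$. This gives
$$\big\|(|\xi|_n)_{n\ge1/\delta}\big\|_{\ell^s}\le\frac1{2\delta}.$$
The finitely many remaining terms are bounded independently of $\xi$. So $F^\wedge=\{\xi:|\xi|<\infty\}$, and its equicontinuous sets are the bounded sets.

By (5), any $c\in\ker\partial$ can be cut off at an empty layer arbitrarily far out. The resulting chains are finite cycles and converge to $c$. Thus $\xi$ annihilates $\ker\partial$ exactly when it annihilates all finite cycles, that is, when $\xi=d\varphi$ for some $\varphi\in\Phi$. The topological assertions now follow from (F1). ∎

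Let $\Phi_0$ be the subgroup of finitely supported functions in $\Phi$, and let $\Gamma$ be its closure in $G^\wedge$. For $\varphi\in\Phi_0$ and $x\in G$ we have $\varphi(x)=\sum_vx(v)\varphi(v)$. Hence $\Phi_0$ separates the points of $G$.

For real functions $f$ define $|f|_n$ and $|f|$ in the same way, using absolute values. Let $B$ be the Banach space of all $f:V\to\mathbb R$ with $f(o)=0$ and $|f|<\infty$. Write $\bar f$ for $f$ modulo $1$, and put $A=\{\bar f:f\in B\}\le\Phi$.

**Lemma 6.** *We have $A\subseteq\Gamma$. If $s=1$, the finitely supported functions are norm dense in $B$.*

*Proof.* Given $f\in B$, let $f^{(n)}$ equal $f$ on the grids before $V_n$, and $0$ on the grids after $V_n$. On $V_n$ put
$$f^{(n)}(t,j)=(1-j/h_n)f(t,0).$$
Then $|f^{(n)}|_k$ equals $|f|_k$ for $k<n$ and vanishes for $k>n$. Since $|f(t,0)|\le\Delta_n|f|$, the choice of $h_n$ gives $|f^{(n)}|_n\le|f|_n+|f|/n$. So the functions $f^{(n)}$ are bounded in $B$ and converge pointwise to $f$. If $s=1$, they converge in norm. ∎

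### 4.4. $G$ is a dual group

We use the integer form of Kantorovich–Rubinstein duality. In a finite connected graph with positive edge lengths and a distinguished vertex $*$, let $x$ be an integer-valued function on the other vertices. Then
$$\min\Big\{\sum_e\ell(e)|c(e)|:\ c\text{ integral},\ \partial c=x\text{ off }*\Big\}
=\max\Big\{\sum_vx(v)f(v):\ f(*)=0,\ |df(e)|\le\ell(e)\Big\}. \tag{6}$$
This is linear programming duality together with total unimodularity of the incidence matrix [Sch, Chapter 19].

**Lemma 7.** *Let $y:\Phi_0\to\mathbb T$ be a homomorphism. Suppose that $y(\bar f_i)\to0$ whenever the $f_i\in B$ are finitely supported, $|f_i|\le1/2$, and $f_i\to0$ pointwise. Then $y$ is evaluation at an element of $G$.*

*Proof.* The homomorphism $y$ is continuous on each coordinate circle. Hence $y(\varphi)=\sum_vx(v)\varphi(v)$ for some integers $x(v)$. We must show that $x\in\partial F$.

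For $n\ge2$, let $\beta_n$ be the maximum of $\langle x,f\rangle=\sum_v x(v)f(v)$ over the real functions $f$ supported on $V_n\cup V_{n+1}$ with $|df(e)|\le\ell(e)$ for all $e$. Let $f_n$ attain it. Then $|f_n|_k\le1$ for $|k-n|\le1$, and $|f_n|_k=0$ otherwise.

We claim that $(\beta_n)$ lies in $c_0$ if $s=1$, and in $\ell^1$ if $s=\infty$. Otherwise there are finitely supported $g_i$, with supports tending to infinity, such that $|g_i|\le3$ and $\langle x,g_i\rangle\ge\beta$ for a fixed $\beta\in(0,1]$. For $s=1$, take a subsequence of $(f_n)$. For $s=\infty$, take sums of the $f_n$ over suitable disjoint intervals. Rescale $g_i$ so that $\langle x,g_i\rangle=\beta/6$. Then $|g_i|\le1/2$, contradicting the hypothesis.

Contract the complement of $V_n\cup V_{n+1}$ to one vertex and apply (6). We obtain an integer chain $c^n$ of total mass $\sum_e\ell(e)|c^n(e)|=\beta_n$ with $\partial c^n=x$ on $V_n\cup V_{n+1}$.

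For large $n$, (5) applied to $|c^{n-1}|+|c^n|$ gives a layer of $V_n$ on which both chains vanish. Let $\Omega_n\subseteq V_n\cup V_{n+1}$ be the set of vertices between the chosen layers of $V_n$ and $V_{n+1}$. The chain $c^n$ vanishes on all edges leaving $\Omega_n$. Its restriction to the edges inside $\Omega_n$ therefore has boundary $x\cdot1_{\Omega_n}$.

Let $c$ be the sum of these restrictions over all large $n$. Then $\|c\|_n\le\beta_{n-1}+\beta_n$ for large $n$, so $c\in F$. Also $\partial c=x$ outside a finite set. Adding finitely many paths to or from $o$ corrects the remaining values. ∎

By Lemma 7 and density, every character of $\Gamma$ is evaluation at a unique element of $G$. So $\Gamma$ is a predual. By Lemma 1, $G$ is a dual group and
$$\operatorname{Def}(G)\cong\Gamma^\perp.$$

### 4.5. Winding numbers

**Lemma 8.** $\Gamma^\perp\cong Y(\mathcal S)$.

*Proof.* For $w\in W_N$, define $\theta_w(t,j)=\langle w_n,t\rangle\in\mathbb T$ on $V_n$ for $n\ge N$, and $\theta_w=0$ on the earlier grids. For $n\ge N$, its increments vanish on the vertical edges and links of $E_n$, and $|\theta_w|_n\le|w_n|$. Thus $\theta$ is additive and maps $W_{N,r}$ continuously into a ball of $\Phi$. Sequences with the same germ give functions that differ by an element of $\Phi_0$.

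We now go in the other direction. Let $|\varphi|\le r$ and $N>4r$. For $e\in E_n$ with $n\ge N$, let $\xi(e)$ be the representative of $d\varphi(e)$ in $(-1/4,1/4)$. Then $|\xi(e)|\le|\varphi|_n\ell(e)$. The sum of $\xi$ around a closed path of such edges is an integer, so it vanishes if the path has length at most $4/N$. This applies to all elementary squares of the grids $V_n$ and to all link quadrilaterals, for $n\ge N$.

Let $w_n(i)\in\mathbb Z$ be the sum of $\xi$ around a horizontal circle of $V_n$ in direction $i$. The squares show that it does not depend on the circle. The circle has length $1/\kappa_{n,i}$, so $|w_n|\le|\varphi|_n$.

Obtain $\xi'$ from $\xi$ by subtracting $w_n(i)/m_n$ on each horizontal edge of $V_n$ in direction $i$. Squares and coordinate circles generate all cycles of $V_n$, and $\xi'$ sums to zero on them. So $\xi'=df_n$ on $V_n$ for some real function $f_n$.

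Fix $(a,b)\in C_n$, let $e_\tau$ be its link at $\tau$, and put
$$\lambda(\tau)=\xi(e_\tau)-f_{n+1}(\tau b,0)+f_n(\tau a,h_n).$$
The link quadrilateral gives
$$\lambda(\tau+1/m_n)-\lambda(\tau)=\frac{\langle b,w_{n+1}\rangle-\langle a,w_n\rangle}{m_n}.$$
Summing over $\tau$ yields $\langle a,w_n\rangle=\langle b,w_{n+1}\rangle$. Hence
$$\omega(\varphi):=(w_n)_{n\ge N}\in W_{N,r}.$$

It also follows that $\lambda$ is constant. The constant is the same for all $(a,b)\in C_n$, because their links at $\tau=0$ have the same endpoints. After adding constants to the $f_n$, they therefore combine into a function $f$ with $df=\xi'$ on all of $\bigcup_{n\ge N}E_n$.

Add one more constant so that $\bar f=\varphi-\theta_{\omega(\varphi)}$ on $\bigcup_{n\ge N}V_n$. Extend $f$ to the remaining finitely many vertices as a lift of this function, with $f(o)=0$. Since $|f|_n\le2|\varphi|_n$ for $n\ge N$, we have $f\in B$. By Lemma 6,
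$$\varphi-\theta_{\omega(\varphi)}\in\Gamma. \tag{7}$$

The following properties are immediate from the use of small representatives:

- the germ of $\omega(\varphi)$ is independent of $r$ and $N$, and is additive in $\varphi$;
- this germ is zero for $\varphi\in\Phi_0$;
- $\omega(\theta_w)$ has the same germ as $w$;
- for fixed $r$ and $N$, the map $\omega:\{|\varphi|\le r\}\to W_{N,r}$ is continuous.

Consequently $y\mapsto y\circ\theta$ maps $\Gamma^\perp$ to $Y(\mathcal S)$. Since $G^\wedge$ is a $k$-space, $z\mapsto z\circ\omega$ maps $Y(\mathcal S)$ to $\Gamma^\perp$. These maps are mutually inverse, by (7) and the third property. They are continuous because $\theta$ and $\omega$ send balls into balls. ∎

### 4.6. Embedding in the circle

**Lemma 9.** *If $s=1$, then $G\cong G_{\mathbf u}$ for a sequence $\mathbf u$ of integers.*

*Proof.* On $A$ put
$$q(\varphi)=\min\{|f|:f\in B,\ \bar f=\varphi\}.$$
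The minimum exists because closed balls of $B$ are pointwise compact. We have $|\varphi|\le q(\varphi)$. Let $\rho$ be a norm on $A$ inducing pointwise convergence. Then $q$-convergence implies $\rho$-convergence, and $K=\{q\le1\}$ is $\rho$-compact.

Condition (4) holds with $p=q$. Indeed, let $\varphi_i\to\varphi$ pointwise in $K$, and choose lifts $f_i$ of minimal norm. It suffices to consider a subsequence along which $f_i$ converges pointwise to a lift $f$ of $\varphi$. Dominated convergence gives
$$|f_i|-|f_i-f|=\sum_n\big(|f_i|_n-|f_i-f|_n\big)\longrightarrow|f|.$$
Hence $q(\varphi_i-\varphi)\le q(\varphi_i)-q(\varphi)+o(1)$.

The group $(A,q)$ is the quotient of $B$ by its closed subgroup of integer-valued functions. By Lemma 6 it is Polish, and $\Phi_0$ is dense in it. Moreover, $\Phi_0$ is an increasing union of finite-dimensional tori.

It follows that $A$ has a dense cyclic subgroup (compare [Ro]). Indeed, for a nonempty open $O\subseteq A$, the open set $\{\chi:\mathbb Z\chi\cap O\ne\emptyset\}$ contains the topological generators of all sufficiently large tori in this union, so it is dense. Baire's theorem gives $\chi\in A$ with $\mathbb Z\chi$ dense. Its order is infinite.

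Apply Lemma 2 with $A_0=\mathbb Z\chi$, and write the resulting sequence as $(u_n\chi)$ with $u_n\in\mathbb Z$. It is bounded and pointwise null, so it tends to $0$ in $G^\wedge$ and is equicontinuous. Thus
$$\chi:G\longrightarrow G_{\mathbf u}\subseteq\mathbb T$$
is a continuous homomorphism. It is injective: evaluation at any $x\in G$ is $q$-continuous, so $\chi(x)=0$ implies that $x$ annihilates $A\supseteq\Phi_0$.

To prove surjectivity, let $t\in s_{\mathbf u}(\mathbb T)$ and put $y(k\chi)=kt$. By Lemma 2, $y$ is $\rho$-continuous at $0$ on $K\cap\mathbb Z\chi$. In particular it is $q$-continuous, and it extends to a $q$-continuous character of $A$.

Suppose that $q(\varphi_i)\le1/2$ and $\varphi_i\to0$ pointwise. Choose $\gamma_i\in\mathbb Z\chi$ with $q(\varphi_i-\gamma_i)\to0$. Then $\gamma_i\in K$ eventually, and $\rho(\gamma_i)\to0$. Hence $y(\gamma_i)\to0$, and so $y(\varphi_i)\to0$.

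By Lemma 7, $y$ agrees on $\Phi_0$ with evaluation at some $x\in G$. By $q$-density they agree on $A$, so $t=y(\chi)=\chi(x)$. Now apply (F3). ∎

This completes the proof of Theorem 4.

## 5. Proofs of Theorems A and B

It remains to choose suitable systems.

**Proposition 10.** *Every countable intersection $Y=\bigcap_{k\ge1}s_{\mathbf v^k}(X)$ is isomorphic to $Y(\mathcal S)$ for a system with $s=1$.*

*Proof.* Let $\Lambda=X^\wedge$. By adding one term to each $\mathbf v^k$, we may assume that every element of $\Lambda$ occurs as a term. List all terms of all the sequences as $\lambda_1,\lambda_2,\dots$. Put $\kappa_n=k$ if $\lambda_n$ was taken from $\mathbf v^k$, and let $I_r=\{n:\kappa_n\le r\}$.

Then $Y$ consists of the homomorphisms $y:\Lambda\to\mathbb T$ such that $y(\lambda_n)\to0$ along each $I_r$. Its topology is that of uniform convergence on each set $\{\lambda_n:n\in I_r\}$.

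Take $L_n=\mathbb Z^n$. For $a\in L_n$ put
$$|a|=\kappa_n|a(n)|+2^{-n}\sum_{i<n}|a(i)|,\qquad\sigma_n(a)=\sum_{i\le n}a(i)\lambda_i.$$
Define $R_n$ by the equation
$$\sigma_{n+1}(w_{n+1})=\sigma_n(w_n)+w_{n+1}(n+1)\,\lambda_{n+1}.$$
For $w\in W_{N,r}$ we have $\sum_n\kappa_n|w_n(n)|\le r$. So $\sigma_n(w_n)$ is eventually constant, with value
$$\pi(w)=\sigma_N(w_N)+\sum_{n>N}w_n(n)\lambda_n.$$
This defines a homomorphism $\pi:W\to\Lambda$.

On $W_{N,r}$ the term $w_N$ takes finitely many values. The sum involves only indices in $I_r$, and its coefficients have total absolute value at most $r$. For $y\in Y$, the series for $y\circ\pi$ therefore converges uniformly on $W_{N,r}$. So $y\circ\pi\in Y(\mathcal S)$, and the same bounds show that $y\mapsto y\circ\pi$ is continuous.

Conversely, let $z\in Y(\mathcal S)$. If $w\in W_{N,r}$ and $\pi(w)=0$, then the truncations $(w_N,\dots,w_n,0,0,\dots)$ belong to $W_{N,r}$ for large $n$. They have zero germ and converge to $w$. Hence $z(w)=0$.

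Let $w^i\in W_1$ have terms $0$ for $n<i$ and the basis vector $e_i$ for $n\ge i$. Then $\pi(w^i)=\lambda_i$, $|w^i|\le\kappa_i+1$, and $w^i\to0$ coordinatewise. Thus $\pi$ is onto and $z=y\circ\pi$ for a unique homomorphism $y$. Moreover, $y(\lambda_i)=z(w^i)\to0$ along each $I_r$. So $y\in Y$, and the same formula shows that $z\mapsto y$ is continuous. ∎

**Proof of Theorem B.** The implication 1 ⇒ 2 is trivial.

Assume 2. By Proposition 3(i), $G$ is flat. By Proposition 3(ii) with $\Gamma=G^\wedge$, the group $G^{\wedge\wedge}$ is isomorphic to a countable intersection of characterized subgroups, so it is flat too. Since $G$ is a dual group [G1], Lemma 1 shows that $Y$ is a dual group that embeds in $G^{\wedge\wedge}$. This gives 3.

For 3 ⇒ 4, apply Proposition 3(ii) to a predual of $Y$. Finally, 4 ⇒ 1 follows from Proposition 10 and Theorem 4. ∎

**Proposition 11.** *Every dual group $Y$ is isomorphic to $Y(\mathcal S)$ for a system with $s=\infty$.*

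*Proof.* Let $\Lambda$ be a predual of $Y$, with the norm $\rho$ of (3). Choose symmetric compact sets $0\in K_1\subseteq K_2\subseteq\cdots$ such that every compact subset of $\Lambda$ lies in one of them. Put $\nu(\lambda)=\min\{r\ge1:\lambda\in K_r\}$.

For finite $S\subseteq\Lambda$ and $a\in\mathbb Z^S$, put
$$|a|=\sum_{\lambda\in S}\nu(\lambda)|a(\lambda)|,\qquad\sigma(a)=\sum_{\lambda\in S}a(\lambda)\lambda.$$
For each positive integer $r$, choose $r^*$ such that $K_{r^*}$ contains the $r$-fold sum of $K_r$. Then $|a|\le r$ implies $\sigma(a)\in K_{r^*}$.

Let $\delta_n=2^{-n^2}$. Choose finite sets $S_n$ such that $S_n\cap K_r$ is a $\delta_n/2$-net in $K_r$ for every $r\le n$. Let $M_n$ be the finite set of all elements
$$\mu=\sigma(a)-\sigma(a')\quad\text{with}\quad a\in\mathbb Z^{S_{n+1}},\quad a'\in\mathbb Z^{S_n},\quad|a|,|a'|\le n,\quad\rho(\mu)\le\delta_n.$$
Take $L_n=\mathbb Z^{S_n}\oplus\mathbb Z^{M_n}$ with the sum norm. Writing $w_n=(a_n,b_n)$, define $R_n$ by
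$$\sigma(a_{n+1})=\sigma(a_n)+\sigma(b_n).$$

For $w\in W_{N,r}$, the points $\sigma(a_n)$ lie in $K_{r^*}$, and consecutive points are at distance at most $r\delta_n$. So they converge, uniformly in $w$, to a point $\pi(w)$. This defines a homomorphism $\pi:W\to\Lambda$ that is continuous on each ball.

*Every $K_r$ lies in the image of a ball.* Given $\lambda\in K_r$, choose $\lambda_n\in S_n\cap K_r$ within $\delta_n/2$ of $\lambda$, for $n\ge r$. Then $\mu_n=\lambda_{n+1}-\lambda_n$ belongs to $M_n$. The pairs of basis vectors $(e_{\lambda_n},e_{\mu_n})$ form an element of $W_{r,\,r+(2r)^*}$ with image $\lambda$.

*Every $z\in Y(\mathcal S)$ vanishes on $\ker\pi$.* Let $w\in W_{N,r}$ with $\pi(w)=0$. For large $n$, the element $\mu=\sigma(a_{n+1})$ satisfies
$$\rho(\mu)\le r\sum_{k>n}\delta_k\le\delta_n,$$
so $\mu\in M_n$. Replace $b_n$ by $b_n-e_\mu$, and replace $w_k$ by zero for all $k>n$. The resulting sequences lie in $W_{N,r+r^*}$, have zero germ, and converge to $w$. Hence $z(w)=0$.

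Thus each $z\in Y(\mathcal S)$ equals $y\circ\pi$ for a unique homomorphism $y:\Lambda\to\mathbb T$. A continuous surjection of compact Hausdorff spaces is a quotient map, so $y$ is continuous on each $\pi(W_{N,r})$. These sets are cofinal among the compact subsets of $\Lambda$. Hence $y$ is continuous, and $y\mapsto y\circ\pi$ is a topological isomorphism $\Lambda^\wedge\to Y(\mathcal S)$. ∎

**Proof of Theorem A.** Necessity is part of Lemma 1. Sufficiency follows from Proposition 11 and Theorem 4. ∎

## 6. Proofs of the corollaries

**Proof of Corollary C.** By Theorem B there is a characterized $G\le\mathbb T$ with defect $\mathbb Z/2$. Its $2k$-th dual is isomorphic to $G\times(\mathbb Z/2)^k$. This group is not reflexive, because a direct factor of a reflexive group is reflexive. The odd duals are not reflexive either, because the dual of a reflexive group is reflexive.

The group $H=G\times(\mathbb Z/2)^{\mathbb N}$ is characterized in $\mathbb T\times(\mathbb Z/2)^{\mathbb N}$. It is not reflexive, but
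$$H^{\wedge\wedge}\cong G\times\mathbb Z/2\times(\mathbb Z/2)^{\mathbb N}\cong H.$$
It follows that the non-reflexive group $H\times H^\wedge$ is isomorphic to its dual. ∎

**Proof of Corollary D.** For a tree $T\subseteq\mathbb N^{<\mathbb N}$, let $X_T=(\mathbb Z/2)^T$. Let $e_t$ be its coordinate characters, with $e_t=0$ for $t\notin T$. Put
$$v^t_j=e_t+\sum_{i\le j}e_{t^\frown i},\qquad Y_T=\bigcap_{t\in\mathbb N^{<\mathbb N}}s_{\mathbf v^t}(X_T).$$
If an element of $Y_T$ is nonzero at a node, then it is nonzero at some child of that node. Conversely, the indicator of an infinite branch lies in $Y_T$. Hence $Y_T=0$ if and only if $T$ is well founded.

Apply Proposition 10 and Theorem 4 to $Y_T$. The resulting integer sequence $\mathbf u$ is determined by $T$ and the following choices, coded by countably many integers and reals:

- the coordinates and weights of §4.1;
- the numbers $m_n,\Delta_n,h_n$;
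- a topological generator $\chi$ of $(A,q)$;
- finite sets $\Xi_k\subseteq\mathbb Z\chi$ satisfying (a) and (b) in the proof of Lemma 2.

The requirements on these choices are jointly Borel in $T$ and the choices. For the first two items they are countably many algebraic conditions and inequalities, since the norm comparisons need only be checked at lattice points.

For the other two, fix $\rho(\varphi)=\sum_i2^{-i}\|\varphi(v_i)\|$, with the vertices listed lexicographically. By compactness,
$$q(\varphi)=\sup_n\ \inf_f\ \sum_{k\le n}|f|_k,$$
where $f$ ranges over the countably many real lifts of $\varphi$ on $V_1\cup\dots\cup V_{n+1}$ with $f(o)=0$. The right side is finite exactly when $\varphi\in A$. So $q$ is a Borel function of $\varphi$ and the graph. Density of $\mathbb Z\chi$ can be tested on the finitely supported rational-valued functions. Conditions (a) and (b) quantify only over countable sets.

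Therefore the set $P$ of pairs $(T,\mathbf u)$ arising from admissible choices is analytic. Every tree occurs in some pair, and $(T,\mathbf u)\in P$ implies $\operatorname{Def}(G_{\mathbf u})\cong Y_T$. Thus
$$T\text{ is well founded}\iff\exists\mathbf u\ \big[(T,\mathbf u)\in P\text{ and }G_{\mathbf u}\text{ is reflexive}\big].$$
If reflexivity were an analytic condition on $\mathbf u$, the set of well-founded trees would be analytic. It is not [Ke, §27.A]. ∎
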